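\documentclass{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\w}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\hh}{\mathfrak h}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{\bf Periodic Driving at All Frequencies and Amplitudes of an Impurity in the Isotropic XY Chain}
\author{Claude}
\date{Autonomous unpublished manuscript}
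\maketitle

\begin{abstract}
We determine the long time behaviour of the isotropic XY chain driven at one site by a bounded periodic transverse field, with no condition on its frequency, amplitude, mean or smoothness. The state is the sum of a synchronised periodic orbit, at most one trapped mode, and a remainder whose optimal decay rate we find. For every non-constant forcing, the trapped mode is present below a critical spin-spin coupling and, with finitely many exceptions, absent above it. The critical coupling vanishes if the forcing has zero mean. For smooth forcings which change sign we also prove that the long time limit and the zero frequency limit of the magnetisation do not commute.
\end{abstract}

\section{Introduction}

A small quantum system which is forced periodically while in contact with an infinite medium is expected to forget when the forcing began and to oscillate in step with it. Proofs of this usually require the forcing to be weak or fast. Here we treat a model in which one can decide what happens for all values of the parameters.

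The model is the isotropic XY chain with a transverse field on the site $\kappa$,
\begin{equation}
H_N(t)=-g\sum_{j=1}^{N-1}\left(\sigma^x_j\sigma^x_{j+1}+\sigma^y_j\sigma^y_{j+1}\right)-U(t)\sigma^z_\kappa\,,
\end{equation}
where $g>0$ and
\[
U(t)=V_0+hV(\w t)=\sum_{n\in\Z}U_ne^{-in\w t}\,,\qquad \w>0\,.
\]
We assume only that $V$ is real, bounded, measurable and $2\pi$-periodic with zero mean, and we discard the trivial case $U=0$.

The model goes back to Abraham, Barouch, Gallavotti and Martin-L\"of \cite{ABGM}, who found a divergence of the first order response at $\w=2g$. The main theorem of Corsi and Genovese \cite{CG} gives convergence to a periodic state, at the rate $(t-t_0)^{-1/2}$, when $V$ is analytic, $h/\w$ is small, and either $V_0\neq0$ or $\w>2g$. In \cite{CG2} they reach all frequencies with $2g/\w\notin\mathbb N$, again for small analytic fields.

We remove all these hypotheses. We also show that convergence at fixed momentum has exactly one obstruction, and we determine when it occurs. Below we recall the reduced equation, state the results and compare them with the literature.

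\subsection{One-particle reduction}

After a Jordan--Wigner transformation and the thermodynamic limit, the dynamics is fixed by a one-particle problem \cite{ABGM,CG}. In the normalisation of \cite{CG}, its Hamiltonian is
\[
H(t)=g\xi+U(t)|1\rangle\langle1|\quad\text{on }L^2([-1,1],\nu)\,,\qquad d\nu(\xi):=\frac{d\xi}{\pi\sqrt{1-\xi^2}}\,.
\]
Here $\xi=\cos q$, with $q$ the momentum, and the constant function $1$ represents the driven site. Let $\mathcal U(t,t')$ be the propagator. The state of the chain started at time $t_0$ is
\begin{equation}\label{state}
\psi_{t_0}(\xi,t):=e^{ig\xi(t-t_0)}\,\overline{(\mathcal U(t_0,t)1)(\xi)}\,.
\end{equation}
Since $\int e^{-ig\xi t}d\nu$ is the Bessel function $J_0(gt)$, Duhamel's formula shows that $\psi_{t_0}$ is the unique continuous solution of the Volterra equation
\begin{equation}\label{volt}
(1+iW_{t_0})\psi=1\,,\qquad W_{t_0}f(\xi,t):=\int_{t_0}^tJ_0(g(t-t'))e^{ig\xi(t-t')}U(t')f(\xi,t')\,dt'\,,
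\end{equation}
which is the equation studied in \cite{CG,CG2}. Replacing $t_0$ by $-\infty$, with an improper integral, we get the asymptotic equation
\begin{equation}\label{asym}
(1+iW_\infty)\psi=1\,.
\end{equation}

For $x\in\Z$ we write $\psi(x,t):=\frac1{2\pi}\int_{-\pi}^\pi e^{iqx}\psi(\cos q,t)\,dq$; the name of the variable tells which representation is meant. Scalar products are linear in the second entry. Constants in $O(\cdot)$ and $\lesssim$ may depend on $g$ and $U$, but never on $\xi,t,t_0$.

\subsection{Main result}

For $\Im z\ge0$ let $k(z):=\sqrt{z-g}\sqrt{z+g}$, with principal roots. On the real line $k(E)=i\sqrt{g^2-E^2}$ in the band $[-g,g]$, and $k(E)=\sign(E)\sqrt{E^2-g^2}$ outside it. We shall prove in Lemma \ref{level} that there is exactly one real $\la_*$ modulo $\w$ for which the system
\begin{equation}\label{dressed}
\Re k(E_n)\,\phi_n=\sum_{m\in\Z}U_{n-m}\phi_m\,,\qquad E_n:=\la_*+n\w\,,\quad n\in\Z\,,
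\end{equation}
has a non-zero solution $\phi\in\ell^2(\Z)$, and that $\phi$ is unique up to a factor. We call $\la_*$ the \emph{dressed level}. There are three cases.

\medskip
\noindent{\bf Trapping:} $\phi_n=0$ whenever $|E_n|\le g$.

\smallskip
\noindent{\bf Marginal:} $\phi_n=0$ whenever $|E_n|<g$, but $\phi_n\ne0$ for some $n$ with $|E_n|=g$.

\smallskip
\noindent{\bf Regular:} $\phi_n\neq0$ for some $n$ with $|E_n|<g$.
\medskip

In the trapping case we normalise $\sum k'(E_n)|\phi_n|^2=1$ and put
\[
\phi(t):=\sum_{|E_n|>g}\phi_ne^{-iE_nt}\,,\qquad \Phi(\xi,t):=\sum_{|E_n|>g}\frac{k(E_n)\phi_n}{E_n-g\xi}\,e^{-iE_nt}\,.
\]
Using $\int(z-g\xi)^{-1}d\nu=1/k(z)$ one checks that $i\partial_t\Phi=H(t)\Phi$, so $\Phi$ is a Floquet bound state. In the other two cases we put $\phi(t)=\Phi(\xi,t)=0$. Finally let
\[
\Theta:=\{-g,g\}+\w\Z\,,\qquad d(\xi):=\dist(g\xi,\Theta)\,.
\]
The function $d$ has finitely many zeros in $[-1,1]$.

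\begin{theorem}\label{T1}
Let $g,\w,h,V_0,V$ be arbitrary. There is a continuous function $\psi_\infty(\xi,t)$, of period $2\pi/\w$ in $t$, which solves \eqref{asym} whenever $d(\xi)>0$ and is such that, for $\tau:=t-t_0\ge1$,
\begin{equation}\label{main}
\psi_{t_0}(\xi,t)=\psi_\infty(\xi,t)+e^{ig\xi\tau}\phi(t)\overline{\Phi(\xi,t_0)}+R(\xi,t,t_0)\,,\qquad |R|\lesssim\tau^{-1/2}\,.
\end{equation}
Moreover the following holds.
\begin{itemize}
\item[(i)] In all cases $\psi_{t_0}(x,t)=\psi_\infty(x,t)+O(\tau^{-1/2})$ for each fixed $x\in\Z$. In the regular case the error is $O(\tau^{-1})$ uniformly in $x$.
\item[(ii)] Without trapping, $\psi_{t_0}\to\psi_\infty$ uniformly in $\xi$ as $t_0\to-\infty$. With trapping, there is no $\xi$ for which the function $\psi_{t_0}(\xi,\cdot)$ converges pointwise.
\item[(iii)] Outside the marginal case $|R|\lesssim\tau^{-1/2}(1+\tau d(\xi))^{-1}$. The exponent in \eqref{main} is then optimal: $R(1,t,t_0)=\tau^{-1/2}\varrho(t)+O(\tau^{-3/2})$ with a periodic function $\varrho\not\equiv0$.
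\end{itemize}
\end{theorem}

The next theorem says which case occurs. A constant field is always trapping.

\begin{theorem}\label{T2}
Let $U$ be non-constant, with minimal period $2\pi/\w$. There is a number $g_c$ with
\[
\tfrac12\dist(V_0,\w\Z)\le g_c\le\tfrac12\w\,,\qquad g_c=0\ \text{ if }V_0\in\w\Z\,,
\]
such that every $g<g_c$ is trapping and all but finitely many $g\ge g_c$ are regular.
\end{theorem}

Thus a forcing of zero mean, whatever its shape, frequency and size, synchronises the chain uniformly in $\xi$ for all but finitely many couplings. Exceptions do exist: for $U=h\cos\w t$ we find all of them in Appendix \ref{B}.

Our last result concerns the question, left open in \cite[Section 1.3]{CG}, of exchanging the limits $t_0\to-\infty$ and $\w\to0$. For $f\in C([-g,g])$ let
\[
\mathcal N(\w,t_0):=\int f(g\xi)\,|\psi_{t_0}(\xi,0)|^2\,d\nu(\xi)\,.
\]
If the chain starts in the quasi-free state with occupation numbers $f$, then $2\mathcal N-1$ is the magnetisation of the driven spin at time $0$.

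\begin{theorem}\label{T3}
Fix $g$ and a $C^\infty$ profile $V_0+hV$ taking both signs. All sufficiently small $\w$ are regular. Suppose $v:=V_0+hV(0)\ne0$ and let $E_v:=\sign(v)\sqrt{g^2+v^2}$. Then both iterated limits of $\mathcal N$ exist, and
\[
\lim_{\w\to0}\lim_{t_0\to-\infty}\mathcal N-\lim_{t_0\to-\infty}\lim_{\w\to0}\mathcal N=\frac{v^4}{E_v^2}\int\frac{f(g\sign v)-f(g\xi)}{(E_v-g\xi)^2}\,d\nu(\xi)\,.
\]
In particular they differ for strictly monotone $f$, hence at every finite positive temperature.
\end{theorem}

\subsection{Discussion and summary}

Theorem \ref{T1}(i) is the convergence statement of the main theorems of \cite{CG,CG2}, without their hypotheses and with a better rate in the regular case. For smoothness in $t$ and analyticity in $h$ see Remark \ref{smooth}. Those papers also assert convergence at fixed $\xi$ (\cite[Proposition 3.1]{CG}, \cite[Proposition 1.2]{CG2}). By Theorem \ref{T1}(ii) this assertion needs the absence of trapping. It fails, for instance, whenever $2g<\dist(V_0,\w\Z)$, however small $h$ is. At fixed $x$ the trapped term is hidden by the oscillations of $e^{ig\xi\tau}$.

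We do not expand in $h$. We work in the Floquet framework of Howland and Yajima \cite{How,Yaj}. The combination of the Laplace transform with the Fredholm alternative, and the remark that a null vector vanishes in the propagating channels, come from the work of Costin, Costin, Lebowitz and Rokhlenko on the driven delta well \cite{CCLR}. The expansions at the band edges are of the type introduced in \cite{JK}. Bound states of locally driven lattices, including embedded ones, are known in the physics literature \cite{LDV,AS}, and upper bounds on their number for general potentials are given in \cite{Kor}.

Two further arguments carry the proofs. The first is a Sturm-type comparison, which shows that the dressed level is unique and controls its motion with $g$. It uses the shift operator much as \cite{GK} does for the Benjamin--Ono Lax operator. The second shows that an embedded bound state cannot persist along a curve of parameters: we continue such a curve to complex infinity and use its monodromy there. This strategy is inspired by work on the irreducibility of Bloch varieties and its link with embedded eigenvalues \cite{KT,KV}.

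Theorem \ref{T3} says that under slow driving the instantaneous bound state takes the occupation number of the nearest band edge. The loss of a bound state in a single passage through a continuum is studied in \cite{CJKN}; here infinitely many periods must be controlled. We do not treat the limit $\w\to0$ for fields of constant sign.

Section \ref{S2} constructs $\psi_\infty$ and Section \ref{S3} completes the proof of Theorem \ref{T1}. Theorems \ref{T2} and \ref{T3} are proved in Sections \ref{S4} and \ref{S5}. Appendix \ref{A} contains the comparison lemmas, and Appendix \ref{B} gives explicit results for fields of zero mean.

\section{The asymptotic solution}\label{S2}

Rescaling time, and dividing $g$ and $U$ by $\w$, we take $\w=1$ in all proofs outside Section \ref{S5}. The aim of this section is the following.

\begin{prop}\label{P2}
There is a continuous function $\psi_\infty(\xi,t)$, $2\pi$-periodic in $t$, which solves \eqref{asym} whenever $d(\xi)>0$.
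\end{prop}

\subsection{Set up}

We identify $y\in\ell^2=\ell^2(\Z)$ with the periodic function $[y](t):=\sum y_ne^{-int}$. Then multiplication by $U$ is a self-adjoint operator of norm $\|U\|=\|U\|_\infty$, with matrix $U_{n-m}$. Let $e_n$ be the standard basis, and set
\[
(Dy)_n:=ny_n\,,\qquad (Sy)_n:=y_{n+1}\,,\qquad \hh:=\{y\in\ell^2:Dy\in\ell^2\}\subset\ell^1\,.
\]
For $\Im z\geq0$ and $\la\in\R$ define operators from $\hh$ to $\ell^2$ by
\[
K(z):=\diag\big(k(z+n)\big)\,,\qquad M(z):=K(z)-U\,,\qquad A(\la):=\Re K(\la)-U\,.
\]
They differ from $D$ by bounded operators on $\ell^2$, so they are Fredholm of index zero. Moreover $M(z+1)=SM(z)S^{-1}$, and likewise for $A$.

The function $M$ continues analytically to the plane cut along the half-lines $\Theta-i[0,\infty)$. Near any real $z_0$ it is holomorphic in the variable $s=\sqrt{z-z_0}$. For $\Im z>0$ we have $\Im k(z+n)>0$ for all $n$, so $M(z)$ is injective and hence invertible.

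\subsection{The dressed level}

We use the labelled eigenvalues $\mu_j$, $j\in\Z$, of Lemma \ref{label}.

\begin{lemma}\label{level}
The function $\la\mapsto\mu_0(A(\la))$ has exactly one zero $\la_*$. The kernel of $A(\la)$ is one-dimensional for $\la\in\la_*+\Z$ and trivial otherwise. The interval
\[
I_g=[a(g),b(g)]:=[\la_*-g,\la_*+g]
\]
contains $V_0$. The functions $a$ and $b$ are continuous, $a$ is strictly decreasing and $b$ is strictly increasing.
\end{lemma}

\begin{proof}
Since $|\Re k(E)-E|\le g$ and $\mu_0(D-U)=-V_0$, Lemma \ref{label} gives
\[
|\mu_0(A(\la))-\la+V_0|\le g\,.
\]
So a zero exists, and every zero is within $g$ of $V_0$.

Regard $A$ as a function of $a=\la-g$ and $b=\la+g$. The entry $\Re(\sqrt{a+n}\sqrt{b+n})$ is non-decreasing in both variables. If $a\le a'$, $b\le b'$ and the two pairs are distinct, its two values can agree only when both are zero. Suppose $\mu_0$ vanished at two such pairs. Lemma \ref{label}(ii) would give a common null vector $y\ne0$, supported on the finite set where the entries vanish. Then $U\,[y]=0$ with $[y]$ a non-zero trigonometric polynomial, so $U=0$, which is excluded.

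For fixed $g$ this proves uniqueness of the zero. For $g<g'$ it forces $a(g')<a(g)$ and $b(g')>b(g)$. Continuity follows because $b-a=2g$. Finally, by Lemma \ref{label}(i) the eigenvalues of $A(\la)$, counted with multiplicity, are the numbers $\mu_0(A(\la+j))$, $j\in\Z$. This gives the claim about the kernel.
\end{proof}

From now on $\la_*$ is this particular representative, and $\phi$ spans $\ker A(\la_*)$.

\subsection{The resolvent near the real axis}

\begin{lemma}\label{res}
For real $z_0$, the operator $M(z_0)$ is invertible unless $z_0\in\la_*+\Z$ and the case is trapping or marginal. In these two cases, with $s=\sqrt{z-\la_*}$ and $\Pi:=|\phi\rangle\langle\phi|$,
\[
M(z)^{-1}=\frac{\Pi}{z-\la_*}+B(s)\quad\text{(trapping)},\qquad M(z)^{-1}=\frac{c\,\Pi}{s}+B(s)\quad\text{(marginal)},
\]
where $c$ is a constant and $B(s):\ell^2\to\hh$ is holomorphic near $s=0$.
\end{lemma}

\begin{proof}
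If $M(z_0)y=0$, then $0=\Im\langle y,M(z_0)y\rangle=\sum\Im k(z_0+n)|y_n|^2$. Hence $y_n=0$ for $|z_0+n|<g$, and $A(z_0)y=0$. Lemma \ref{level} now gives the first claim. In the two exceptional cases the same argument gives $\ker M(\la_*)=\ker M(\la_*)^*=\CC\phi$.

Normalise $\|\phi\|=1$ for the moment. Then $N(z):=M(z)+\Pi$ is invertible for small $s$. Put $\Delta:=K(z)-K(\la_*)$ and $\delta:=\|\Delta\phi\|=\|\Delta^*\phi\|$. From $N\phi=\phi+\Delta\phi$ and $N^*\phi=\phi+\Delta^*\phi$ we get
\[
N^{-1}\phi=\phi-N^{-1}\Delta\phi\,,\qquad (N^*)^{-1}\phi=\phi+O(\delta)\,.
\]
Therefore
\[
M^{-1}=N^{-1}+\frac{N^{-1}\Pi N^{-1}}{1-\langle\phi,N^{-1}\phi\rangle}=N^{-1}+\frac{\Pi+O(\delta)}{\langle\phi,\Delta\phi\rangle+O(\delta^2)}\,.
\]
In the trapping case $\delta=O(s^2)$ and $\langle\phi,\Delta\phi\rangle=s^2\sum k'(E_n)|\phi_n|^2+O(s^4)$, where $k'>1$ outside the band. In the marginal case $\delta=O(s)$ and
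\[
\langle\phi,\Delta\phi\rangle=s\sqrt{2g}\,\Big(\sum_{E_n=g}|\phi_n|^2+i\sum_{E_n=-g}|\phi_n|^2\Big)+O(s^2)\,,
\]
with a non-zero bracket. Restoring the normalisation of $\phi$, we obtain the stated singular parts. What is left is bounded, hence holomorphic in $s$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P2}]
Set
\begin{equation}\label{p}
p(z):=e_0+M(z)^{-1}Ue_0=k(z)M(z)^{-1}e_0\,,\qquad\psi_\infty(\xi,t):=[p(g\xi)](t)\,.
\end{equation}
At a point $z_0=E_m\in[-g,g]$ the singular part of $M^{-1}$ annihilates $Ue_0$, because
\[
\langle S^m\phi,Ue_0\rangle=\overline{(U\phi)_m}=\Re k(E_m)\,\overline{\phi_m}=0\,.
\]
So $p$ is an $\hh$-valued holomorphic function of $\sqrt{z-z_0}$ near every $z_0\in[-g,g]$, and $\psi_\infty$ is continuous.

Let $E=g\xi\notin\Theta$. We have $J_0(gr)=r^{-1/2}(c_+e^{igr}+c_-e^{-igr})+O(r^{-3/2})$ as $r\to\infty$. The product of $e^{i(E\pm g)r}$ with a bounded $2\pi$-periodic function has a bounded primitive. Hence the integral $W_\infty\psi_\infty$ converges, and so equals its Abel limit. From
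\begin{equation}\label{J0}
\int_0^\infty J_0(gr)e^{izr}dr=\frac i{k(z)}\,,\qquad\Im z>0\,,
\end{equation}
we obtain $iW_\infty\psi_\infty=-[K(E)^{-1}Up(E)]=-[p(E)-e_0]$, which is \eqref{asym}.
\end{proof}

\begin{rmk}\label{smooth}
If $V\in C^\infty$, iterating $Dp=Up+(D-K)p+k\,e_0$ shows that $\psi_\infty$ is $C^\infty$ in $t$, uniformly in $\xi$. In the regular case $M^{-1}$ is bounded on $[-g,g]$. The Neumann series then shows that $\psi_\infty$ is analytic in $(V_0,h)$ near the given values, uniformly in $\xi$ and $t$.
\end{rmk}

\section{Finite time analysis}\label{S3}

Here we prove Theorem \ref{T1}. Translating $U$ in time conjugates $M(z)$ by a diagonal unitary operator, which changes none of the bounds below. We may therefore take $t_0=0$. Write $E=g\xi$ and
\[
F(z):=\Big(\frac i{z+n-E}\Big)_{n\in\Z}\in\ell^2\,.
\]

\begin{lemma}
For $Y$ large and $t>0$,
\begin{equation}\label{inv}
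e^{-iEt}\big(\psi_0(\xi,t)-1\big)=\frac1{2\pi}\int_{iY}^{iY+1}e^{-izt}\,[M(z)^{-1}UF(z)](t)\,dz\,.
\end{equation}
The integrand has period $1$ in $z$.
\end{lemma}

\begin{proof}
For $t\ge0$ let $f_0(t):=e^{-iEt}$ and let $f_1(t)$ be the left side of \eqref{inv}. Extend both by zero. By Gronwall's lemma the continuous function $f_1$ grows at most exponentially. For large $\Im z$ consider the periodic functions
\begin{equation}\label{zak}
2\pi\sum_{m\in\Z}f_l(t+2\pi m)e^{iz(t+2\pi m)}\,,\qquad l=0,1\,.
\end{equation}
Their Fourier coefficients are $F_l(z)_n=\int f_l(t)e^{i(z+n)t}dt$, so that $F_0=F$. The operation \eqref{zak} commutes with multiplication by $U$. Thus \eqref{volt} and \eqref{J0} give $KF_1=U(F_0+F_1)$, that is $F_1=M^{-1}UF\in\hh$. Now multiply \eqref{zak}, with $l=1$, by $e^{-izt}$ and integrate over a period in $z$. Only the term $m=0$ survives.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
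All terms of \eqref{main} are continuous in $\xi$, so in proving the bounds we may assume $E\notin\Theta\cup(\la_*+\Z)$. We view \eqref{inv} as an integral on the cylinder $\CC/\Z$. By Lemma \ref{res} and compactness, we can lower the contour to $\Im z=-\eta$, with a small $\eta>0$ independent of $E$. We meet only the pole $E$, possibly the pole $\la_*$, and the cuts starting at $\pm g$. The horizontal part of the new contour contributes $O(e^{-\eta t})$.

\smallskip
\emph{The poles.} By \eqref{p}, the pole $z=E$ contributes $e^{-iEt}(\psi_\infty(\xi,t)-1)$. By \eqref{dressed},
\begin{equation}\label{UF}
\langle\phi,UF(\la_*-ir)\rangle=i\sum_{|E_n|>g}\frac{k(E_n)\overline{\phi_n}}{E_n-E-ir}\,,\qquad r\geq0\,.
\end{equation}
In the trapping case the term $\Pi/(z-\la_*)$ is single valued, also when $\la_*\in\Theta$. By \eqref{UF} at $r=0$ it contributes $\phi(t)\overline{\Phi(\xi,0)}$. These are the first two terms of \eqref{main}.

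\smallskip
\emph{The cuts.} Let $z=\theta-ir$ with $\theta\in\Theta$ and $0<r<\eta$. There $\|F(z)\|\lesssim(r+d(\xi))^{-1}$. A holomorphic function of $\sqrt{z-\theta}$ has a jump $O(\sqrt r)$ across the cut. Outside the marginal case we conclude that
\[
|R|\lesssim e^{-\eta t}+\int_0^\eta\frac{e^{-rt}\sqrt r}{r+d(\xi)}\,dr\lesssim\frac{t^{-1/2}}{1+t\,d(\xi)}\,.
\]
In the marginal case we must add the jump of $c\,s^{-1}\phi\,\langle\phi,UF\rangle$. The sum \eqref{UF} is bounded uniformly in $r$ and $E\in[-g,g]$, so this jump is $O(r^{-1/2})$ and contributes $O(t^{-1/2})$. This proves \eqref{main} and the bound in (iii).

\smallskip
\emph{Optimality.} Exclude the marginal case and let $E\to g$ in the integrals along the cuts, by dominated convergence. With $s=\sqrt{z-g}$, the function $F(z)-is^{-2}e_0$ is holomorphic near $z=g$. Its contribution is $O(t^{-3/2})$, and so is that of the second cut, if there is one. Write $p(z)=p(g)+sp_1+O(s^2)$. The jump of $s^{-2}M^{-1}Ue_0$ is $2p_1/s+O(s)$. Hence
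\[
R(1,t,0)=c'\,t^{-1/2}[p_1](t)+O(t^{-3/2})\,,\qquad c'\neq0\,.
\]
It remains to see that $p_1\ne0$. Expand $M(z)p(z)=k(z)e_0$ in $s$. At order zero $M(g)p(g)=0$. Since the case is not marginal, $p(g)_n=0$ whenever $|g+n|\le g$, and so $M(z)p(g)=O(s^2)$. At order one we then find $M(g)p_1=\sqrt{2g}\,e_0$.

\smallskip
\emph{Proof of (i).} The amplitude $\Phi(\cos q,t_0)$ is smooth in $q$, uniformly in $t_0$, and the critical points of $\cos q$ are non-degenerate. By stationary phase, each Fourier coefficient of the second term in \eqref{main} is $O(\tau^{-1/2})$. In the regular case that term is absent, and (iii) gives $\int|R|\,d\nu\lesssim\tau^{-1}$.

\smallskip
\emph{Proof of (ii).} The first claim is contained in \eqref{main}. In the trapping case fix any $\xi$ and choose $t$ with $\phi(t)\ne0$. As a function of $t_0$, the second term in \eqref{main} is a non-zero absolutely convergent trigonometric series with frequencies $E_n-g\xi\neq0$. It has zero mean and positive mean square, so it has no limit.
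\end{proof}

\section{The trapping couplings}\label{S4}

In this section $U$ is non-constant with minimal period $2\pi$. Equivalently, the symmetric set
\[
\Lambda:=\{n\ne0:U_n\neq0\}
\]
generates the group $\Z$. The main step towards Theorem \ref{T2} is a rigidity statement for the complexification of \eqref{dressed} in the variables $a=\la-g$, $b=\la+g$.

Let $\mathcal R$ be the set of sequences $\alpha=(\alpha_n)_{n\in\Z}$ such that $\alpha_n^2=a+n$ for some $a\in\CC$. It is a (disconnected) Riemann surface: over the disc $|a+m|<1$ we use $\alpha_m$ as a coordinate and continue the other $\alpha_n$ analytically. A bounded disc contains finitely many branch points, so each connected component of the part of $\mathcal R$ above it is relatively compact.

For $(\alpha,\beta)\in\mathcal R^2$, lying over $(a,b)$, set $k_n:=\alpha_n\beta_n$ and $K:=\diag(k_n)$. Given $j\in\Z$, define
\[
\mathcal Z_j:=\{(\alpha,\beta)\in\mathcal R^2:\ (K-U)y=0\text{ for some }y\in\hh\setminus\{0\}\text{ with }y_j=0\}\,.
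\]
This is an analytic set. Indeed, locally the $y_n$ with large $|n|$ can be eliminated by a Neumann series. This leaves a finite holomorphic matrix, and the condition is that its columns other than the $j$-th be linearly dependent. Note also that
\begin{equation}\label{small}
\min_n|a+n|\,|b+n|\le\|U\|^2\qquad\text{on }\mathcal Z_j\,.
\end{equation}

\begin{prop}\label{rigid}
No sequence of points of $\mathcal Z_j$ with pairwise distinct real values of $b$ converges in $\mathcal R^2$.
\end{prop}

We suppose that such a sequence converges, and reach a contradiction in the next three subsections.

\subsection{Continuation to infinity}

One of the finitely many local irreducible components of $\mathcal Z_j$ at the limit contains infinitely many points of the sequence. On it $b$ is non-constant, hence an open map. So $\mathcal Z_j$ has a non-isolated point $(\alpha^0,\beta^0)$, over $(a_0,b_0)$, with $\Im b_0>0$. The roots $\beta^0_n$ extend holomorphically to the half-strip
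\[
\Sigma:=\{b:\ |\Re(b-b_0)|<1,\ \Im b>\tfrac12\Im b_0\}\,.
\]

Let $R_0>|a_0|$ be a large element of $\Z+\frac12$, and let $|a|=R_0$, $b\in\Sigma$. For $|n|\le R_0/2$ we have $|a+n||b+n|\ge R_0\Im b_0/4$. For $|n|>R_0/2$ we have $|a+n||b+n|\ge\frac12(R_0/2-|b_0|-1)$. Thus \eqref{small} fails at all these points.

Let $\mathcal R'$ be the component above $\{|a|<R_0\}$ which contains $\alpha^0$. By the last paragraph, the projection of $\mathcal Z_j\cap(\mathcal R'\times\Sigma)$ to $\Sigma$ is proper. Its fibres are compact analytic subsets of the connected non-compact surface $\mathcal R'$, so they are finite. Therefore an irreducible component $\Gamma$ through $(\alpha^0,b_0)$ is a curve, and its projection to $\Sigma$ is open and closed. In particular $\Gamma$ contains points with $\Im b$ arbitrarily large.

\subsection{Monodromy}

Fix $L$ large in terms of $\|U\|$, and pick a point of $\Gamma$ with $\Im b>L$. By \eqref{small}, $a$ is within $\|U\|^2/L$ of an integer. Shifting all indices, including $j$, we may assume that this integer is $0$. Near the chosen point we then have
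\begin{equation}\label{signs}
a=k_0^2/b\,,\qquad k_n=\sigma_n\sqrt n\,\sqrt{1+a/n}\,\sqrt{b+n}\quad(n\ne0)\,,
\end{equation}
for a fixed sequence of signs $\sigma=\sigma^0$.

We study \eqref{signs} for arbitrary signs, for $|a|\le\frac12$ and for $b$ in
\[
\mathcal B:=\{b:\ |b|>L,\ \dist(b,\Z)>\tfrac14\}\,,
\]
continuing the roots $\sqrt{b+n}$ along paths from the half-plane $\Im b>L$. Put $\e:=|b|^{-1/2}$. Considering $|n|\ge|b|/2$ and $0<|n|<|b|/2$ separately, we find $|k_n|^{-1}\le4\e$ for all $n\ne0$.

Let $X$ be diagonal, with entries $1/k_n$ for $n\ne0$ and $0$ for $n=0$. Then
\begin{equation}\label{neumann}
G:=\sum_{r\ge0}(XU)^rX=O(\e)
\end{equation}
inverts the compression of $K-U$ to $e_0^\perp$. So $K-U$ has a kernel exactly when
\begin{equation}\label{k0}
k_0=(Uy)_0\,,\qquad\text{where}\quad y:=e_0+GUe_0\,,
\end{equation}
and the kernel is then spanned by $y$. In particular $j\ne0$.

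The function $(Uy)_0$ is holomorphic in $k_0$ on the disc $|k_0|^2\le|b|/2$, and is bounded there by $2\|U\|$. By Rouch\'e's theorem, \eqref{k0} has exactly one root in this disc, and it is simple. Thus each $\sigma$ defines a holomorphic null vector $y^\sigma(b)$ on $\Im b>L$, which continues along every path in $\mathcal B$. Since the projection of $\Gamma$ is open, $y_j^{\sigma^0}\equiv0$.

Call a site $m$ \emph{far} if $|m|>L+1$. For far $m$, let $b$ descend vertically to $-m+i/2$, run once around the circle $|b+m|=\frac12$, and return. This loop lies in $\mathcal B$. It changes the sign of $\sqrt{b+m}$ and of no other root. By uniqueness it carries $y^\sigma$ to $y^{\sigma'}$, where $\sigma'$ is $\sigma$ with the sign at $m$ reversed.

Call $\sigma$ \emph{admissible} if it differs from $\sigma^0$ only at finitely many sites, all of them far, and set
\[
\mathcal S:=\{l\neq0:\ y_l^\sigma\not\equiv0\text{ for some admissible }\sigma\}\,.
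\]
The identity $y_j\equiv0$ survives analytic continuation. Hence
\begin{equation}\label{notin}
j\notin\mathcal S\,.
\end{equation}

\subsection{The effect of reversing one sign}

Let $\sigma$ be admissible and $m$ far. Primes denote quantities computed with the sign at $m$ reversed. We take $b=i\e^{-2}$ and let $\e\to0$, keeping all sites fixed. For each fixed $n\neq0$, $|k_n|$ is then of exact order $\e^{-1}$.

We have $y'-y\perp e_0$ and $(K'-U)(y'-y)=(K-K')y$, so $y'-y=G'(K-K')y$. Uniformly in $n\ne0$ we have $k_n'/k_n=\pm1+O(|a-a'|)$, with the minus sign only at $n=m$. Also $\|Ky\|=\|Uy\|=O(1)$. Hence
\[
y'-y=2k_my_m\,G'e_m+O(\e|a-a'|)\,.
\]
By \eqref{signs} and \eqref{k0}, $|a-a'|\lesssim\e^2|(U(y'-y))_0|$. Inserting the previous formula and absorbing the error gives $|a-a'|\lesssim\e^2|k_my_m|\,|(UG'e_m)_0|$. Therefore
\begin{equation}\label{flip}
y_l'-y_l=2k_my_m\Big(G'_{lm}+O\big(\e^3|(UG'e_m)_0|\big)\Big)\,.
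\end{equation}
If $y_m\not\equiv0$, then $y_m\ne0$ for arbitrarily small $\e$. So if $m\in\mathcal S$, and the bracket in \eqref{flip} is non-zero for small $\e$, then $l\in\mathcal S$.

For $l\neq0$ with $l-m\in\Lambda$, the bracket is $U_{l-m}/(k'_lk'_m)+O(\e^3)$ by \eqref{neumann}, and this is of exact order $\e^2$. We have proved
\begin{equation}\label{spread}
m\in\mathcal S\text{ far},\quad l\ne0,\quad l-m\in\Lambda\qquad\Longrightarrow\qquad l\in\mathcal S\,.
\end{equation}
Both $1$ and $-1$ are finite sums of elements of $\Lambda$. Hence there is $L'>L+1$ such that $m\in\mathcal S$ and $|m|>L'$ imply $m\pm1\in\mathcal S$. In particular, if $\mathcal S$ is unbounded in both directions, it contains every $m$ with $|m|>L'$.

Suppose first that $\Lambda$ is infinite. Since $y_l=U_l/k_l+O(\e^2)$ for $l\neq0$, we have $\Lambda\subset\mathcal S$, so $\mathcal S$ is unbounded in both directions. Choose $|m|>L'$ with $j-m\in\Lambda$. Then \eqref{spread} gives $j\in\mathcal S$.

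Suppose now that $\Lambda$ is finite, and let $\bar n:=\max\Lambda$. If $n$ were the largest index with $y_n\ne0$, the equation $Ky=Uy$ at the site $n+\bar n$ would read $0=U_{\bar n}y_n$. Similarly there is no smallest such index. So again $\mathcal S$ contains every $m$ with $|m|>L'$. Take $m=j+r\bar n\sign j$ with $r$ large.

The terms of \eqref{neumann} are sums over walks which avoid the site $0$ and have steps of length at most $\bar n$. No walk from $m$ to $j$ has fewer than $r$ steps, and exactly one has $r$ steps. Its weight is non-zero, so $G'_{jm}$ is of exact order $\e^{r+1}$. A walk from $m$ to $[-\bar n,\bar n]$ also needs at least $r$ steps, so $(UG'e_m)_0=O(\e^{r+1})$. By \eqref{flip}, $j\in\mathcal S$.

In both cases we contradict \eqref{notin}. This proves Proposition \ref{rigid}.\qed

\subsection{The critical coupling}

\begin{lemma}\label{large}
All sufficiently large $g$ are regular.
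\end{lemma}

\begin{proof}
Suppose that along a sequence $g\to\infty$ we have $\|\phi\|=1$ and $\phi_n=0$ for $|E_n|<g$. Let $n_+$ be the least index with $E_n\ge g$, and $n_-$ the greatest with $E_n\le-g$. For $n\notin[n_-,n_+]$ we have $|k(E_n)|\ge\sqrt{2g}$. So \eqref{dressed} gives, in $\ell^2$,
\[
\phi=c_+e_{n_+}+c_-e_{n_-}+O(g^{-1/2})\,.
\]
Fix a positive $l\in\Lambda$. For large $g$ the left side of \eqref{dressed} vanishes at $n=n_+-l$. Hence
\[
U_{-l}\,c_++U_{n_+-n_--l}\,c_-=O(g^{-1/2})\,.
\]
Since $n_+-n_-\ge2g$ and $U_n\to0$, we get $c_+\to0$. The site $n_-+l$ gives $c_-\to0$ in the same way. This contradicts $\|\phi\|=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Observe that $|E_n|\le g$ if and only if $-n\in I_g$. Define
\[
g_c:=\inf\{g>0:\ I_g\cap\Z\ne\emptyset\}\,.
\]
The interval $I_g$ has length $2g$ and contains $V_0$, which gives the stated bounds on $g_c$. For $g<g_c$ no $E_n$ lies in the band, so the case is trapping.

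By Lemma \ref{level} there is one integer $j$ with $-j\in I_g$ for all positive $g\ge g_c$. If such a $g$ is trapping, then $\phi_j=0$, and the principal roots
\[
\alpha_n=\sqrt{a(g)+n}\,,\qquad\beta_n=\sqrt{b(g)+n}
\]
define a point of $\mathcal Z_j$. Different $g$ give different values of $b$. By Lemma \ref{large} these $g$ form a bounded set. If there were infinitely many, a sequence of the corresponding points would converge in $\mathcal R^2$, contrary to Proposition \ref{rigid}.

Finally, a marginal $g$ has $a(g)\in\Z$ or $b(g)\in\Z$. By Lemma \ref{large} and the strict monotonicity of $a$ and $b$, there are finitely many of these too.
\end{proof}

\section{The low frequency limit}\label{S5}

We assume the hypotheses of Theorem \ref{T3} and do not rescale time. Thus $K(z)=\diag(k(z+n\w))$, the operator $U$ is multiplication by the fixed smooth profile $V_0+hV$, and
\[
\psi_\infty(\xi,t)=\sum_np_n(g\xi)e^{-in\w t}\,,\qquad M(E)p(E)=k(E)e_0\,.
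\]
Constants in this section do not depend on $\w$, and $O(\w^\infty)$ means $O(\w^r)$ for every $r$. We often use the rapid decay of $U_n$: a matrix with entries $O(|U_{n-m}|)$, supported on $|n-m|\gtrsim\w^{-1}$, has norm $O(\w^\infty)$.

\begin{lemma}\label{poly}
For small $\w$ and all real $\la$ one has $\|M(\la)^{-1}\|_{\ell^2\to\ell^2}\le\w^{-6}$. In particular small frequencies are regular.
\end{lemma}

\begin{proof}
Suppose $\|y\|=1$ and $\|M(\la)y\|\le\w^6$. Write $\la_n:=\la+n\w$. Taking imaginary parts gives $\sum\Im k(\la_n)|y_n|^2\le\w^6$. Split $y=y^0+y^++y^-$, where $y^\pm$ is the part on $\pm\la_n>g-\w/2$. On the support of $y^0$ we have $\Im k\ge\sqrt{g\w/2}$. So $y^0$ and $(\Im K)y$ are $O(\w^2)$, and hence so is $A(\la)(y^++y^-)$.

Up to $O(\w^\infty)$, the vector $A(\la)y^\pm$ is supported on $\pm\la_n>0$. Therefore $A(\la)y^\pm=O(\w^2)$ separately. Complex conjugation of $[y]$, together with $(\la,U)\mapsto(-\la,-U)$, exchanges the two signs. So we may assume $\|y^+\|\ge\frac12$. We shift indices so that $\la_n>g-\w/2$ exactly when $n\ge0$.

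As the profile is negative somewhere, there are $\e>0$ and a smooth periodic $w$, with $\e\le w\le1$, such that $U/w$ has negative mean. For $c\ge0$ set
\[
T_c:=\diag(\tilde k_n)-U\,,\qquad\tilde k_n:=\begin{cases}\Re k(\la_n)\,,&n\ge0\,,\\ \e\w n/2-c\,,&n<0\,.\end{cases}
\]
Since $k'>1$ outside the band, $\tilde k_{n+1}-\tilde k_n\ge\w/2$ for $n\ge0$. All increments are at least $\e\w/2$, so $ST_cS^{-1}\ge T_c+\e\w/2$. By Lemma \ref{label}, consecutive eigenvalues of $T_c$ differ by at least $\e\w/2$.

On the other hand $T_cy^+=A(\la)y^+=O(\w^2)$ for all $c$. So for small $\w$ exactly one eigenvalue $\mu_j(T_c)$ is $O(\w^2)$, and by continuity $j$ does not depend on $c$. As $\mu_{-1}(T_c)\le\|U\|-c$, we must have $j\ge0$. Thus $\mu_0(T_0)\le C\w^2$.

But for $c=0$ we have $\tilde k_n\ge\frac\w2\max(n,\e n)$. Lemma \ref{gard} then gives $T_0\ge\frac\w4(wD+Dw)-U-C\w$, and by Lemma \ref{label}
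\[
\mu_0(T_0)\ge-\frac{\langle U/w\rangle}{\langle1/w\rangle}-C\w\,,
\]
where $\langle\cdot\rangle$ is the mean. The first term is a positive constant. For small $\w$ this is a contradiction.
\end{proof}

\begin{lemma}\label{loc}
Let $\mathcal O:=(-g,g)\cup\{|E|>g+\|U\|+1\}$ and let $I\subset[-g,g]$ be a closed interval. Let $\chi\in C_c^\infty(\R)$ equal $1$ near $I$, with $\supp\chi'\subset\mathcal O$. Then, uniformly in $E\in I$,
\[
\sum_n|1-\chi(E+n\w)|\,|p_n(E)|=O(\w^\infty)\,.
\]
\end{lemma}

\begin{proof}
We identify a function $\zeta$ with the operator $\zeta(E+\w D)$. Let $\zeta\in C_c^\infty$ be supported in one component of $\mathcal O\setminus I$. Then $\|\zeta p\|\lesssim\|M\zeta p\|$. In the band this follows from $\Im k\gtrsim1$ on $\supp\zeta$, and in the outer components from $|k|\ge\|U\|+1$.

Since $\zeta e_0=0$, we have $M\zeta p=[\zeta,U]p$, and $\|[\zeta,U]\|\lesssim\w$. Take a second such function $\tilde\zeta$ equal to $1$ near $\supp\zeta$. As $\|p\|\le g\w^{-6}$ by Lemma \ref{poly},
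\[
\|\zeta p\|\lesssim\w\|\tilde\zeta p\|+O(\w^\infty)\,.
\]
Iterating, $\zeta p=O(\w^\infty)$ for every $\zeta\in C_c^\infty(\mathcal O\setminus I)$. Choose such a $\zeta$ equal to $1$ near $\supp\chi'$. Then
\[
M(1-\chi)p=[U,\chi]\zeta p+[U,\chi](1-\zeta)p=O(\w^\infty)\,.
\]
By Lemma \ref{poly}, $(1-\chi)p=O(\w^\infty)$ in $\ell^2$. Since $M-\w D$ is uniformly bounded, the same holds in $\hh$, hence in $\ell^1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $\rho$ be the spectral measure of the vector $1$ for the frozen Hamiltonian $H(0)$. The rank-one formula reads $\int(z-E)^{-1}d\rho(E)=(k(z)-v)^{-1}$. Hence $\rho$ consists of an atom of mass $v/E_v$ at $E_v$ and of a part $\rho_{\rm ac}$ on the band. The latter is the image of $|k/(k-v)|^2d\nu$ under $E=g\xi$.

Take first $\w\to0$. At fixed $t_0$, the solution of \eqref{volt} converges to the one for the constant field $v$. For that field Theorem \ref{T1} holds with
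\[
\psi_\infty=\frac{k(g\xi)}{k(g\xi)-v}\,,\qquad|\phi|^2=\frac v{E_v}\,,\qquad|\Phi|^2=\frac{v^3}{E_v(E_v-g\xi)^2}\,,\qquad\int|\Phi|^2d\nu=1\,.
\]
The cross term in $\mathcal N$ tends to zero by the Riemann--Lebesgue lemma. Therefore
\begin{equation}\label{first}
\lim_{t_0\to-\infty}\lim_{\w\to0}\mathcal N=\int f\,d\rho_{\rm ac}+\frac v{E_v}\int f(g\xi)|\Phi|^2d\nu\,.
\end{equation}

Take now $t_0\to-\infty$ first, with $\w$ small. By Lemma \ref{poly} and Theorem \ref{T1}, $\mathcal N\to\int f\,d\rho_\w$, where $\rho_\w$ is the image of $|\psi_\infty(\xi,0)|^2d\nu$ under $E=g\xi$. Put $Y(\xi,t):=e^{-ig\xi t}\psi_\infty(\xi,t)$. Then
\begin{equation}\label{gram}
\int Y(\xi,t)\overline{Y(\xi,t')}\,d\nu=\langle1,\mathcal U(t,t')1\rangle\,.
\end{equation}
Indeed this holds with $\psi_{t_0}$ in place of $\psi_\infty$, by \eqref{state} and unitarity, and the convergence is uniform in $\xi$. In particular $\rho_\w$ is a probability measure.

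Let $I$ and $\chi$ be as in Lemma \ref{loc}, with $0\le\chi\le1$, and write $\chi(E)=\int\check\chi(t)e^{-iEt}dt$. That lemma gives $Y(\xi,0)=\int\check\chi(t)Y(\xi,t)\,dt+o(1)$, uniformly for $g\xi\in I$. For fixed $t,t'$ we have $\mathcal U(t,t')\to e^{-i(t-t')H(0)}$ as $\w\to0$. By \eqref{gram} and dominated convergence,
\[
\limsup_{\w\to0}\rho_\w(I)\le\lim_{\w\to0}\iint\check\chi(t)\overline{\check\chi(t')}\,\langle1,\mathcal U(t,t')1\rangle\,dt\,dt'=\int\chi^2\,d\rho\,.
\]
For $|E|<g$ we apply this to $I=[-g,E]$ and $I=[E,g]$, letting $\chi$ fall to zero just beyond $E$. We obtain
\[
\limsup_{\w\to0}\rho_\w([-g,E])\le\rho((-\infty,E])\,,\qquad\limsup_{\w\to0}\rho_\w([E,g])\le\rho([E,\infty))\,.
\]
The right sides add up to $1$. Hence $\rho_\w([-g,E])\to\rho((-\infty,E])$ for all $|E|<g$. This means that $\rho_\w$ converges weakly to $\rho_{\rm ac}$ plus an atom of mass $v/E_v$ at $g\sign v$. Thus
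\[
\lim_{\w\to0}\lim_{t_0\to-\infty}\mathcal N=\int f\,d\rho_{\rm ac}+\frac v{E_v}f(g\sign v)\,.
\]
Subtracting \eqref{first} gives the theorem.
\end{proof}

\appendix

\section{Comparison of eigenvalues}\label{A}

Our operators are not semibounded, so their eigenvalues have to be labelled by continuity. Let $\mathcal A$ be the set of bounded operators $T:\hh\to\ell^2$ which are symmetric and satisfy
\[
\Re\langle Dy,Ty\rangle\ge c\|Dy\|^2-C\|y\|^2\qquad\text{for some }c,C>0\,.
\]
It is a convex cone containing $D$. It is stable under bounded self-adjoint perturbations and under $T\mapsto STS^{-1}$.

\begin{lemma}\label{label}
Every $T\in\mathcal A$ is self-adjoint on $\hh$, with compact resolvent. There is a unique non-decreasing enumeration $(\mu_j(T))_{j\in\Z}$ of its eigenvalues, with multiplicity, which is continuous in $T$ and has $\mu_j(D)=j$. It has the following properties.
\begin{itemize}
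\item[(i)] $\mu_j(STS^{-1})=\mu_{j+1}(T)$, and $\mu_j(T+c)=\mu_j(T)+c$ for $c\in\R$.
\item[(ii)] If $T\le T'$ then $\mu_j(T)\le\mu_j(T')$. In case of equality there is $y\ne0$ with $Ty=T'y=\mu_j(T)y$.
\item[(iii)] If $\diag(\tilde k_n)\in\mathcal A$ and $\tilde k_n$ is non-decreasing, then $|\mu_j(\diag(\tilde k_n)-U)-\tilde k_j|\le\|U\|$.
\item[(iv)] If $w>0$ is smooth and periodic, then $\mu_0\big(\frac12(wD+Dw)-U\big)=-\langle U/w\rangle/\langle1/w\rangle$, where $\langle\cdot\rangle$ is the mean over a period.
\end{itemize}
\end{lemma}

\begin{proof}
The bound $\|Dy\|+\|y\|\lesssim\|(T\pm i)y\|$ holds uniformly along the segment from $D$ to $T$. By the method of continuity, $T\pm i$ maps $\hh$ onto $\ell^2$. So $T$ is self-adjoint, and its resolvent is compact and depends continuously on $T$. The spectrum is unbounded on both sides, since $\langle e_n,Te_n\rangle\to\pm\infty$ as $n\to\pm\infty$. Hence continuous non-decreasing enumerations exist locally, and any two differ by a shift of the index. As $\mathcal A$ is convex, the normalisation at $D$ selects exactly one global enumeration.

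(i) Continuity in $c$ gives the second identity. The two sides of the first are continuous enumerations, and they agree at $T=D$ because $SDS^{-1}=D+1$.

(ii) By Rellich's theorem \cite[Theorem VII.3.9]{Kato}, a self-adjoint analytic family with fixed domain and compact resolvent has an orthonormal basis of analytic eigenvectors, with analytic eigenvalues. So $\mu_j$ is piecewise analytic on the segment from $T$ to $T'$. Its derivative is $\langle y,(T'-T)y\rangle\ge0$, with $y$ a corresponding unit eigenvector. In case of equality this derivative vanishes, and $T'-T\ge0$ gives $(T'-T)y=0$.

(iii) Along the segment from $D$ to $\diag(\tilde k_n)$ the entries stay ordered, so $\mu_j(\diag(\tilde k_n))=\tilde k_j$. Now use (i) and (ii).

(iv) For $u=w^{1/2}[y]$ the eigenvalue equation is $iu'=w^{-1}(U+\mu)u$. It has a non-zero periodic solution exactly when $\langle(U+\mu)/w\rangle$ is an integer. Deforming to $w=1$, $U=0$ shows that this integer is the label.
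\end{proof}

We also need an elementary case of the sharp G\r{a}rding inequality.

\begin{lemma}\label{gard}
If $w$ is smooth and periodic and $0<\e\le w\le1$, then $\frac12(wD+Dw)\le\diag(\max(n,\e n))+C$, with $C$ depending only on $w$.
\end{lemma}

\begin{proof}
Put $u:=w-\frac{1+\e}2$, so that $|u|\le\frac{1-\e}2$. Since $\max(n,\e n)=\frac{1+\e}2n+\frac{1-\e}2|n|$, it is enough to prove
\[
\Re\langle y,uDy\rangle\le\|u\|_\infty\langle y,|D|y\rangle+C\|y\|^2\,.
\]
With $P:=|D|^{1/2}$ and $P':=\sign(D)P$ we have $uD=PuP'+[u,P]P'$. The first term gives the main part. The second has entries at most $|u_{n-m}|\,|n-m|$ in modulus, so it is bounded.
\end{proof}

\section{Fields of zero mean}\label{B}

\begin{prop}
Let $V_0=0$.
\begin{itemize}
\item[(i)] Let $N:=\max(2,\lfloor2g/\w\rfloor+1)$. There is no trapping if $\|U\|_\infty^2<N^2\w^2/4-g^2$.
\item[(ii)] Let $U=h\cos\w t$ with $h>0$. If $\w\le g$ there is no trapping. If $\w>g$, trapping occurs exactly when $2/h$ is an eigenvalue of the Jacobi matrix $\mathcal J$ on $\ell^2(\{1,2,\dots\})$ with zero diagonal and
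\[
\mathcal J_{n,n+1}=\mathcal J_{n+1,n}=\big((n^2\w^2-g^2)((n+1)^2\w^2-g^2)\big)^{-1/4}\,.
\]
These amplitudes form a sequence $h_1<h_2<\dots\to\infty$, and $h_1\to0$ as $\w\downarrow g$.
\end{itemize}
\end{prop}

The bound in (i) is positive at every frequency, including the resonant ones $2g/\w\in\mathbb N$. By (ii), no smallness condition on $h/\w$ excludes trapping uniformly in $g/\w$.

\begin{proof}
(i) Take $\w=1$ and suppose there is trapping. Let $n_+$ be the least index with $E_n>g$, and $n_-$ the greatest with $E_n<-g$. Lemma \ref{level} gives $|\la_*|\le g$, so $n_-<0<n_+$. Also $n_+-n_->2g$. Hence $n_+-n_-\ge N$.

For $c\in[k(E_{n_-}),k(E_{n_+})]$, let $T_c$ be obtained from $A(\la_*)$ by replacing $\Re k(E_n)$ with $c$ for $n_-<n<n_+$. The new entries are non-decreasing, so $T_c\le ST_cS^{-1}$. By Lemma \ref{label}(i) and (ii), a multiple eigenvalue $\mu$ of $T_c$ would have an eigenvector $y$ supported on the finite set where the entries equal $c$. Then $(c-\mu-U)[y]=0$, so $U$ would be constant, hence zero. Thus all eigenvalues of $T_c$ are simple.

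Now $T_c\phi=0$ for all $c$, and $\mu_0(T_0)=0$. By simplicity and continuity, $\mu_0(T_c)=0$ for all $c$. Lemma \ref{label}(iii) then gives $|c|\le\|U\|$. At the two endpoints this says $|E_{n_\pm}|\le\sqrt{g^2+\|U\|^2}$. Therefore $N\le2\sqrt{g^2+\|U\|^2}$, which proves (i).

(ii) Again take $\w=1$. The map $y_n\mapsto(-1)^ny_{-n}$ conjugates $A(\la)$ to $-A(-\la)$. By Lemma \ref{level}, $2\la_*\in\Z$. Since $\la_*$ is continuous in $g$ and $|\la_*|\le g$, we get $\la_*=0$. So \eqref{dressed} reads
\[
\Re k(n)\,\phi_n=\tfrac h2(\phi_{n+1}+\phi_{n-1})\,.
\]
If $g\ge1$, trapping requires $\phi_0=\phi_1=0$, which forces $\phi=0$.

If $g<1$, trapping means $\phi_0=0$. Then $\phi_1\neq0$, and $(k(n)^{1/2}\phi_n)_{n\ge1}$ is an eigenvector of $\mathcal J$ with eigenvalue $2/h$. Conversely, such an eigenvector gives a solution on $\Z$ by setting $\phi_0=0$ and $\phi_{-n}=(-1)^n\phi_n$. The matrix $\mathcal J$ is compact, of infinite rank and unitarily equivalent to $-\mathcal J$. So its positive eigenvalues form an infinite sequence tending to $0$. Finally $2/h_1=\|\mathcal J\|\ge\mathcal J_{12}$, which diverges as $\w\downarrow g$.
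\end{proof}

\end{document}
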